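# Reflected Brownian motion is finitarily white noise: a short proof of the Kosloff–Soo theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kosloff and Soo proved that stationary Brownian motions reflected on two intervals with a rational ratio of lengths are finitarily isomorphic. Spinka removed the rationality assumption. We give a short proof for all ratios: subtract the boundary pushes from the first motion, and reflect the resulting free Brownian path in the second interval. The isomorphism and its inverse are given by explicit formulas, and neither looks into the future.

## 1. Introduction

For $h>0$ let $F_h(z)=\operatorname{dist}(z,2h\mathbb Z)$. Let $(B_t)_{t\in\mathbb R}$ be a Brownian motion with $B_0$ uniform on $[0,h]$ and independent of the increments. As in [3], *stationary Brownian motion reflected on $[0,h]$* is the process
$$X_t=F_h(B_t),\qquad t\in\mathbb R.$$
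Each $X_t$ is uniform on $[0,h]$. The law $\mu_h$ of $X$ on $C_h=C(\mathbb R,[0,h])$ is invariant under the shifts $(T_sx)(t)=x(s+t)$. All path spaces carry the topology of locally uniform convergence.

An *isomorphism* from $\mu_a$ to $\mu_b$ is a bimeasurable, measure-preserving bijection $\Theta$ between shift-invariant sets of full measure that commutes with every $T_s$. It is *finitary* if there is a measurable, almost surely finite *coding window* $N$ such that $\Theta x$ and $\Theta x'$ agree on $(0,1)$ whenever $x$ and $x'$ agree on $(-N(x),N(x))$.

**Theorem.** *For all real $a,b>0$ there are shift-invariant Borel sets $K_a\subset C_a$ and $K_b\subset C_b$ of full measure, an isomorphism $\Theta:K_a\to K_b$ from $\mu_a$ to $\mu_b$, and a Borel function $\rho:K_a\to(0,\infty)$ with the following properties.*

1. *If $t\ge0$ and $x,x'\in K_a$ agree on $[-\rho(x),t]$, then $\Theta x$ and $\Theta x'$ agree on $[0,t]$.*
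2. *For every integer $k\ge1$, we have $\mu_a(\rho>kb^2)\le 0.7^{\,k}$.*

*The inverse of $\Theta$ has the same properties, with $a$ and $b$ exchanged. In particular, $\Theta$ and $\Theta^{-1}$ are both finitary.*

Taking $a=qh$ and $b=h$ with $q$ rational gives the main theorem of Kosloff and Soo [3, Theorem 1].

### Previous results

Ornstein and Shields [7] showed that reflected Brownian motions are Bernoulli flows of infinite entropy. Ornstein theory then gives isomorphisms between them, with no control of the coding window. I know of two proofs of the finitary statement.

- **Kosloff and Soo [3]** treat rational $a/b$. They pass through periodic Brownian motions and marked renewal processes. Their proof uses a resampling construction, the Borel isomorphism theorem, and the Keane–Smorodinsky finitary isomorphism theorem for Markov shifts [2].
- **Spinka [11]** has the strongest result: every reflected or periodic Brownian motion on a bounded interval is finitarily isomorphic to a Poisson process, and the coding windows have exponential tails. He deduces this from a general theorem on regenerative processes. Its proof constructs isomorphisms for renewal processes with regular jump distributions, reduces general jump distributions to regular ones, and encodes the excursions as marks.

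### What is new

The contribution is the proof and the map it produces. We use white noise as the common model for all the reflected motions. This removes the need for markers, renewal processes, conditioned excursions and any earlier isomorphism theorem. What remains is one application of Itô's formula (Lemma 1) and one observation about continuous functions (Lemma 2).

The isomorphism is fully explicit, which addresses the point raised in [3, Section 6.1]. It is also causal in both directions. Irrational ratios and exponential tails, both first obtained by Spinka, come at no extra cost. We do not reprove the results on periodic motions or Poisson processes.

The ingredients are classical. Lemma 1 is a version of Tanaka's formula, with the usual proof by smoothing; see Miłoś [6] for the link between the folded path $F_h(B)$ and two-sided reflection. The map $R_h$ below is a stationary form of the two-sided Skorokhod reflection map [10, 4, 1]. Looking back until the initial state is forgotten is the idea of Loynes [5] and of Propp and Wilson [8]. To my knowledge, it has not been observed that these ideas prove the theorem.

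None of those results is assumed here. We use only Itô's formula for $C^2$ functions of Brownian motion and two textbook facts [9, Chapters II and IV]. For a bounded predictable process $H$ and $M_t=\int_0^tH_u\,dB_u$:

- **Lévy's characterization.** If $|H|\equiv1$, then $M$ is a standard Brownian motion.
- **Doob's inequality with the Itô isometry.** $\mathbb E\sup_{t\le\tau}M_t^2\le4\int_0^\tau\mathbb E H_u^2\,du$.

## 2. The two maps

Let $\Omega$ be the Borel set of continuous functions $w:\mathbb R\to\mathbb R$ that vanish at $0$ and are unbounded on $(-\infty,0]$. Let $\nu$ be the law of two-sided standard Brownian motion, so that $\nu(\Omega)=1$. The *white noise flow*
$$(S_sw)(t)=w(s+t)-w(s)$$
preserves $\Omega$ and $\nu$. Fix $h>0$, and write $|J|$ for the length of an interval $J$.

### Reflecting

Given $w\in\Omega$ and $t\in\mathbb R$, look back from time $t$ until the range of $w$ has length $h$:
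$$\sigma(t)=\max\{s<t:\ |w([s,t])|=h\},\qquad J(t)=w([\sigma(t),t]).$$
Then record the position of $w(t)$ within that range:
$$(R_hw)(t)=w(t)-\min J(t)\ \in[0,h].\tag{1}$$

For $s\le t$, we have $\sigma(t)\ge s$ if and only if $|w([s,t])|\ge h$. Hence $\sigma(t)$ is Borel in $w$ and nondecreasing in $t$.

For $t<t'$ it follows that $J(t')\subset J(t)\cup w([t,t'])$. Since $w(t)\in J(t)$ and $|J(t)|=|J(t')|$, the minima of $J(t)$ and $J(t')$ differ by at most $|w([t,t'])|$. So $R_hw$ is continuous, and $R_h:\Omega\to C_h$ is a Borel map.

### Unreflecting

Let $g(z)=2z/h-1$, which maps $[0,h]$ onto $[-1,1]$. **Throughout, $n$ runs through $2,4,8,16,\dots$** For $x\in C_h$ put
$$y_n(t)=\frac nh\int_0^t g(x(u))^{\,n-1}\,du,\qquad (U_hx)(t)=x(t)-x(0)+\lim_n y_n(t).\tag{2}$$
The domain $D_h$ of $U_h$ consists of those $x$ for which $y_n$ converges locally uniformly on $\mathbb R$ and the resulting path $U_hx$ lies in $\Omega$. The limit represents the push from the upper boundary minus the push from the lower one.

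Each $y_n$ depends continuously on $x$, so $D_h$ and $U_h$ are Borel. Replacing $x$ by $T_sx$ replaces $y_n$ by $y_n(s+\cdot)-y_n(s)$. Hence $D_h$ is shift-invariant, and
$$U_hT_s=S_sU_h\quad\text{on }D_h,\text{ for every }s\in\mathbb R.\tag{3}$$

The isomorphism of the theorem will be
$$\boxed{\ \Theta=R_b\circ U_a,\qquad \Theta^{-1}=R_a\circ U_b.\ }$$

## 3. Two lemmas

**Lemma 1.** *We have $\mu_h(D_h)=1$, and $U_h$ carries $\mu_h$ to $\nu$.*

*Proof.* Write $F=F_h$ and $X=F(B)$, and let $y_n$ be given by (2) with $x=X$. Let $F'\in\{-1,1\}$ be the right derivative of $F$. For $z\in[0,h]$ put $f_n(z)=\int_0^z(1-g(v)^n)\,dv$. Then
$$f_n'(0)=f_n'(h)=0,\qquad \tfrac12f_n''=-\tfrac nh\,g^{n-1},\qquad |f_n(z)-z|\le \tfrac h{n+1}.$$

Between consecutive points of $h\mathbb Z$, the function $f_n\circ F$ is a polynomial with first derivative $(f_n'\circ F)F'$ and second derivative $f_n''\circ F$. At points of $h\mathbb Z$, both one-sided first derivatives vanish and the one-sided second derivatives agree. So $f_n\circ F$ is $C^2$ on $\mathbb R$. Itô's formula gives, for $t\ge0$,
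$$f_n(X_t)-f_n(X_0)+y_n(t)=W_t-M_n(t),\tag{4}$$
where
$$W_t=\int_0^tF'(B_u)\,dB_u,\qquad M_n(t)=\int_0^tg(X_u)^nF'(B_u)\,dB_u.$$

By Lévy's characterization, $W$ is a standard Brownian motion. Since $g(X_u)$ is uniform on $[-1,1]$, Doob's inequality gives
$$\mathbb E\sup_{0\le t\le\tau}M_n(t)^2\le\frac{4\tau}{2n+1}.$$
This is summable over $n=2,4,8,\dots$, so almost surely $M_n\to0$ locally uniformly. By (4), almost surely $X-X_0+y_n\to W$ locally uniformly on $[0,\infty)$.

By stationarity, the same conclusion applies to $T_{-k}X$ for each integer $k\ge1$. Thus almost surely $y_n-y_n(-k)$ converges locally uniformly on $[-k,\infty)$. Subtracting the value at $0$ shows that $y_n$ does too. Moreover, $X-X_0+\lim y_n$ has the increments of a standard Brownian motion on each $[-k,\infty)$. It vanishes at $0$, so its law is $\nu$. In particular it lies in $\Omega$ almost surely. ∎

**Lemma 2.** *For every $x\in D_h$, we have $R_hU_hx=x$.*

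Picture $w=U_hx$ as a particle inside a movable box $[y,y+h]$, and $x=w-y$ as its position in the box. The box moves only when the particle pushes one of its ends. Once the particle has swept out an interval of length exactly $h$, the box must coincide with that interval.

*Proof.* Put $w=U_hx$ and $y=w-x=\lim y_n-x(0)$, a continuous function.

On a compact interval where $x<h$, we have $g(x)\le c$ for some $c\in(0,1)$. Since $n-1$ is odd, $y_n'\le nc^{n-1}/h$ there, and this bound tends to $0$. Hence:

**(A)** $y$ is nonincreasing on every interval on which $x<h$.

On a compact interval where $x>0$, we similarly have $g(x)\ge-c$ and $y_n'\ge-nc^{n-1}/h$ for some $c\in(0,1)$. Hence:

**(B)** $y$ is nondecreasing on every interval on which $x>0$.

Fix $t$, and write $I=[\sigma(t),t]$ and $w(I)=[m,m+h]$. By (1), we must show that $y(t)=m$.

Suppose $y(t)>m$. At a time in $I$ when $w=m$, we have $y=m-x\le m$. Let $r<t$ be the last time in $I$ with $y(r)\le m$. On $(r,t]$ we have $x=w-y<h$. By (A) and continuity, $y(t)\le y(r)\le m$, a contradiction.

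Suppose $y(t)<m$. At a time in $I$ when $w=m+h$, we have $y=m+h-x\ge m$. Let $r<t$ be the last time in $I$ with $y(r)\ge m$. On $(r,t]$ we have $x=w-y>0$. By (B) and continuity, $y(t)\ge y(r)\ge m$, again a contradiction. ∎

## 4. Proof of the theorem

**The isomorphism.** By Lemma 2, $U_h$ is a bijection from $D_h$ onto the Borel set
$$\Omega_h=\{w\in R_h^{-1}(D_h):\ U_hR_hw=w\},$$
with inverse $R_h$. By (3), $\Omega_h$ is invariant and this bijection intertwines the two flows. By Lemma 1, it carries $\mu_h$ to $\nu$, and $\nu(\Omega_h)=1$.

Set
$$G=\Omega_a\cap\Omega_b,\qquad K_a=U_a^{-1}(G),\qquad K_b=U_b^{-1}(G).$$
These are invariant Borel sets of full measure. The maps $U_a:K_a\to G$ and $R_b:G\to K_b$ are bimeasurable, measure-preserving bijections that intertwine the flows. So $\Theta=R_bU_a:K_a\to K_b$ is an isomorphism, with inverse $R_aU_b$.

**The coding window.** For $x\in K_a$ let $w=U_ax$. Compute $\sigma$ from $w$ with $h=b$, and set $\rho(x)=-\sigma(0)$.

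Suppose $x'\in K_a$ agrees with $x$ on $[-\rho(x),t]$, where $t\ge0$. By (2), $U_ax'$ agrees with $w$ on the same interval. For $u\in[0,t]$ we have $\sigma(u)\ge\sigma(0)=-\rho(x)$, so the backward search from $u$ ends inside that interval. It therefore gives the same $\sigma(u)$ and $J(u)$ for both paths, and $(\Theta x')(u)=(\Theta x)(u)$. This proves property 1. In particular, $N=\lfloor\rho\rfloor+2$ is a finite coding window.

**The tail bound.** If $\rho(x)>kb^2$, then $|w([-kb^2,0])|<b$. So each of the increments
$$w(-(j-1)b^2)-w(-jb^2),\qquad j=1,\dots,k,$$
has absolute value less than $b$. By Lemma 1, these are independent centred Gaussian variables of variance $b^2$. Each lies in $(-b,b)$ with probability $0.682\ldots<0.7$, which proves property 2.

Exchanging $a$ and $b$ gives the statements about $\Theta^{-1}$. ∎

**Remark on null sets.** As usual, we have compared paths $x,x'$ within a set of full measure. If one wants the coding window to work for *every* $x'\in C_a$, extend $\Theta$ off $K_a$ as follows. Suppose that, for some integer $k\ge1$, the limit in (2) for $x'$ exists uniformly on $[-k,1]$ and gives a path whose range on $[-k,0]$ has length at least $b$. Then define $\Theta x'$ on $[0,1]$ by (1) with $h=b$, and extend it continuously by constants. Otherwise put $\Theta x'=0$. Set $N=\infty$ off $K_a$. The argument above now applies to all $x'$, and $\Theta^{-1}$ extends in the same way.
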